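\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jj}{\mathfrak{j}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Per}{Per}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Failure of De Giorgi's conjecture in dimension four for uniformly elliptic fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that De Giorgi's conjecture is false in $\R^4$ for nonlocal operators whose kernels are smooth and comparable to that of $(-\Delta)^s$, for every $0<s<1/2$. We first find an anisotropic $2s$-stable operator $L$ for which the circular double cone in $\R^3$ is stationary and strictly stable. Then we use the cone to construct a stable solution of $Lu=u-u^3$ in $\R^3$ that is not one-dimensional. Finally, after adding a smooth compactly supported term to the kernel, we obtain by the sliding method a strictly monotone solution in $\R^4$ that is not one-dimensional. Both dimensions are one less than in the known counterexamples for local anisotropic equations. The proof rests on two ideas. One is to concentrate the kernel just outside the directions of the cone. The other is to create a range of positions that no energy minimizing interface in $\R^3$ can occupy, so that crossing it requires a fourth variable.
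\end{abstract}

\section{Introduction}

Equations involving the fractional Laplacian model phase transitions with long-range interactions. When the interaction depends on the direction, $(-\Delta)^s$ is replaced by the generator of a more general symmetric L\'evy process,
$$
L_Ku(x)=PV\int_{\R^n}\big(u(x)-u(x+z)\big)K(z)\,dz .
$$
We consider smooth, uniformly elliptic kernels:
\medskip

\textbf{(K):} $K\in C^\infty(\R^n\setminus\{0\})$ is even, $K(z)\ge c|z|^{-n-2s}$ with $c>0$, and $|D^kK(z)|\le C_k|z|^{-n-2s-k}$ for all $k\ge0$.
\medskip

Our subject is the Allen--Cahn equation
\begin{equation}\label{AC}
L_Ku=u-u^3,\qquad |u|<1\quad\mbox{in }\R^n .
\end{equation}
A solution is \emph{one-dimensional} if it is a function of $e\cdot x$ for some vector $e$. It is \emph{stable} if $\int \xi L_K\xi+(3u^2-1)\xi^2\ge0$ for all $\xi\in C_c^\infty(\R^n)$. De Giorgi's conjecture \cite{DG}, originally stated for $-\Delta$ and $n\le8$, asserts that solutions with $\partial u/\partial x_n>0$ are one-dimensional. Its companion asserts the same for stable solutions in one dimension less.
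\medskip

Wu and Chen \cite{WC} adapted the sliding method of Berestycki and Nirenberg \cite{BN} to $(-\Delta)^s$. They proved one-dimensional symmetry in every dimension when $u\to\pm1$ uniformly as $x_n\to\pm\infty$. The method depends on translation invariance and on the maximum principle, which all the operators $L_K$ share. It is therefore natural to ask how much of De Giorgi's conjecture itself is true for these operators. The following are the closest results.
\medskip

For $-\Delta$, the conjecture was proved in \cite{GG} for $n=2$, in \cite{AmC} for $n=3$, and in \cite{Sa} for $n\le8$ when $u$ has pointwise limits $\pm1$. It fails for $n\ge9$ \cite{DKW}. Stable solutions in $\R^3$, and with them monotone solutions in $\R^4$, were classified in \cite{LLW,CFS}. The preprint \cite{OA} treats the dimensions up to seven and eight respectively.
\medskip

For $(-\Delta)^s$, the conjecture holds for $n\le3$ and all $s$; see \cite{CS,CC,DFV} and the references therein. Stable solutions in $\R^3$ and monotone solutions in $\R^4$ are one-dimensional for $s=1/2$ by Figalli and Serra \cite{FS}, and for $s$ slightly below $1/2$ by Cabr\'e, Cinti and Serra \cite{CCS}. For $s<1/2$, \cite{CCS} reduces the problem to the flatness of stable nonlocal minimal cones, which Tsiamis \cite{Ts} proved in $\R^3$ for small $s$. The known nonflat stable or minimizing cones begin in dimension seven \cite{DDW,Pa,DW}.
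\medskip

In \cite{DSV}, Dipierro, Serra and Valdinoci proved that asymptotically flat solutions are one-dimensional for a class of anisotropic kernels with $s<1/2$. In \cite{CSV}, Cinti, Serra and Valdinoci proved the flatness of stable sets in the plane for general kernels.
\medskip

In \cite{LWWW}, Lu, Wang, Wei and Wu studied local anisotropic Allen--Cahn equations. Starting from the surfaces of Mooney and Yang \cite{MY}, they found a stable solution in $\R^4$ and a monotone solution in $\R^5$ that are not one-dimensional. For the monotone problem in $\R^4$ in that setting, see \cite{CLL}.
\medskip

In this paper, we show that for nonlocal operators both statements fail one dimension earlier.

\begin{mthm}[Stable solutions]\label{T1}
Let $0<s<1/2$ and $n\ge3$. There is an even positive function $a\in C^\infty(S^{n-1})$ such that \eqref{AC}, with
$$K(z)=a(z/|z|)\,|z|^{-n-2s},$$
has a smooth stable solution that is not one-dimensional.
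\end{mthm}

\begin{mrem}
Dimension three is optimal, by a known type of argument \cite{SV,CSV}. For $n=2$, a stable solution satisfies $\int_{B_R(x)}|\nabla u|\le CR$ on all balls \cite[Theorem 2.1]{CCS}. Test stability with $(\partial_eu)_-\eta$, where $\eta$ is a cutoff at scale $R$. This gives
$$
\iint\eta^2(x)(\partial_eu)_-(x)(\partial_eu)_+(\tilde x)K(x-\tilde x)\,dx\,d\tilde x\le CR^{-2s}.
$$
Hence no $\partial_eu$ changes sign, and $u$ is one-dimensional.
\end{mrem}

Our main result is

\begin{mthm}[Monotone solutions]\label{T2}
Let $0<s<1/2$ and $n\ge4$. There are even functions $0<a\in C^\infty(S^{n-1})$ and $0\le P\in C_c^\infty(\R^n\setminus\{0\})$ such that \eqref{AC}, with
$$K(z)=a(z/|z|)\,|z|^{-n-2s}+P(z),$$
has a smooth solution that satisfies $\partial u/\partial x_n>0$ in $\R^n$ and is not one-dimensional.
\end{mthm}

\begin{mrem}
These kernels satisfy (K). Thus the symmetry theorems of \cite{CCS} in $\R^3$ and $\R^4$ do not extend to the class of kernels for which the energy and $BV$ estimates of that paper hold. No argument valid for all kernels in (K) can prove De Giorgi's conjecture beyond dimension three when $s<1/2$.

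Theorem \ref{T2} concerns the conjecture in its original form, with no condition at infinity. The limits of our solution as $x_n\to\pm\infty$ are not constant. We do not prove that one can take $P=0$, or limits $\pm1$, and we make no claim about $(-\Delta)^s$ itself.
\end{mrem}

We now describe the two ideas in the proofs.

The first concerns the cone $\{|x_3|>|y|\}$, $y\in\R^2$. Interactions in directions just outside the cone give it a small positive nonlocal curvature, but strongly resist any bending of its rays. A weak vertical attraction between the two halves cancels the curvature and is too weak to destabilize the cone. Making an energy stiff along a cone is also the principle of \cite{MY}. The balance between the two halves, however, has no local counterpart.

The second concerns the passage from $\R^3$ to $\R^4$. The method of Jerison and Monneau \cite{JM}, used in \cite{LWW,LWWW}, starts from a global minimizer, whereas our solution minimizes only between two barriers. We add an interaction at one vertical distance $2h$. We then prove that the two sheets of a minimizing interface cannot enter the slab $\{|x_3|<h\}$ by a small positive amount (Lemma \ref{gap}). In $\R^4$, sliding and continuity in $h$ produce a monotone minimizer that does enter by such an amount. It must therefore depend on $x_4$.
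\medskip

Throughout the paper, $f(u)=u-u^3$, $W(u)=\frac14(1-u^2)^2$, and
$$
\alpha=2s\in(0,1),\qquad \gamma=\frac{1-\alpha}2,\qquad \theta=1-\gamma,\qquad \kappa=\frac{\alpha(1-\alpha)}4,\qquad N=1+\alpha+\gamma<2 .
$$

\section{A stable cone and two barriers}

In this section, we construct the kernel and two surfaces whose nonlocal curvatures have opposite signs.

Write $x=(y,x_3)\in\R^3$ and $r=(1+|y|^2)^{1/2}$. A function on $\R^3$ is \emph{symmetric} if it depends only on $|y|$ and $|x_3|$. All our kernels on $\R^3$ are symmetric. Let $S^b$ be the space of smooth radial functions on $\R^2$ with $|D^k\phi|\le C_kr^{b-k}$ for all $k$. For a radial $T\ge0$, put $E_T=\{|x_3|>T(y)\}$. Its nonlocal mean curvature at $x=(y,T(y))$ is
\begin{align}
H[T](y)&=PV\int(\chi_{E_T^c}-\chi_{E_T})(x+z)K(z)\,dz\nonumber\\
&=2PV\!\int_{\R^2}\int_0^{T(\tilde y)-T(y)}\!K(\tilde y-y,t)\,dt\,d\tilde y-2\int_{\R^2}\int_{T(\tilde y)+T(y)}^\infty\! K(\tilde y-y,t)\,dt\,d\tilde y.\label{H}
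\end{align}
Its derivative with respect to $T$ is
\begin{align}
DH[T]\phi(y)={}&2PV\int(\phi(\tilde y)-\phi(y))\,K\big(\tilde y-y,T(\tilde y)-T(y)\big)\,d\tilde y\nonumber\\
&+2\int(\phi(\tilde y)+\phi(y))\,K\big(\tilde y-y,T(\tilde y)+T(y)\big)\,d\tilde y.\label{DH}
\end{align}
For homogeneous $K$, let $J=DH[\,|\cdot|\,]$ be the Jacobi operator of the cone; compare \cite{DDW}. By scaling,
$$J|y|^{-\zeta}=\jj(\zeta)|y|^{-\zeta-1-\alpha},$$
where $\jj$ is analytic for $-1<\operatorname{Re}\zeta<2$.

\begin{lem}\label{lin}
Let $K$ be homogeneous and satisfy (K), and let $0<\mu<3$, $0<\nu\le1$.

(i) Suppose that $T,T'\in S^1$, $T,T'\ge cr$, $T-T'\in S^{1-\nu}$ and $\phi\in S^{1-\mu}$. Then
$$DH[T]\phi\in S^{-\alpha-\mu},\qquad (DH[T]-DH[T'])\phi\in S^{-\alpha-\mu-\nu}.$$
The bounds are proportional to those of $\phi$, and in the second case also to those of $T-T'$. If in some disc $T,T'$ are merely bounded and nonnegative and $\phi$ is merely integrable, the same estimates hold outside any larger disc.

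(ii) If $k\in S^{-\alpha-\mu}$ and $0<\mu'<\mu$, there is $\phi\in S^{1-\mu'}$, depending linearly and continuously on $k$, such that $J\phi-k\in S^{-3-\alpha}$ on $\{|y|\ge1\}$.
\end{lem}

\textbf{Proof.} (i) Rescale $\R^3$ so that a point with $|y|=\rho\ge1$ moves to $|y|=1$. Near the unit circle, the rescaled $T-T'$ and $\phi$ are $O(\rho^{-\nu})$ and $O(\rho^{-\mu})$ in every $C^k$. Elsewhere they are bounded by $C\rho^{-\nu}(1+|y|)$ and $C\rho^{-\mu}(1+|y|+|y|^{1-\mu})$. An integrable part of $\phi$ in a fixed disc has rescaled integral $O(\rho^{-3})$. The estimates now follow from \eqref{DH}, since the odd leading term cancels in the principal value.

(ii) For real $b,t$ and $|y|=1$,
$$\operatorname{Re}\jj(b+it)=-2\int|\tilde y|^{-b}\big(1-\cos(t\log|\tilde y|)\big)K(\tilde y-y,|\tilde y|-1)\,d\tilde y+O(1).$$
This tends to $-\infty$ as $|t|\to\infty$, locally uniformly in $b$. So there is $\mu''\in(\mu',\mu)$ such that $1/\jj$ is bounded on $\operatorname{Re}\zeta=\mu''-1$. Cut $k$ off near $0$ and write it as $|y|^{-\alpha-\mu''}\tilde k(\log|y|)$. Then $\tilde k$ belongs to every $H^j(\R)$. Division of its Fourier transform by $\jj$ gives a solution $|y|^{1-\mu''}\tilde\phi(\log|y|)$ with $\tilde\phi$ in every $H^j(\R)$. Cutting this solution off near $0$ produces an error in $S^{-3-\alpha}$. This proves Lemma \ref{lin}.
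\medskip

Define $T_*\ge1$ by $T_*^2-T_*^\theta=|y|^2$. Then $T_*\in S^1$, and $T_*-|y|-\frac12|y|^{-\gamma}\in S^{-1}$ for large $|y|$.

\begin{lem}[The cone]\label{cone}
There is a symmetric homogeneous kernel $K_0$ satisfying (K) for which
$$H[\,|\cdot|\,]=0\ \mbox{ in }\R^2\setminus\{0\},\qquad H[T_*]\le-c\,r^{-1-\alpha-\gamma}\ \mbox{ in }\R^2 .$$
\end{lem}

\textbf{Proof.} For $\delta\in[0,1]$, put
$$F_\delta=\{|y|^2-x_3^2+\delta|x_3|^\theta<0\},\qquad b=\sqrt{1-\delta},\qquad x_\delta=(be_1,1)\in\partial F_\delta.$$
Let $h(\delta)$ be the curvature of $F_\delta$ at $x_\delta$. For a homogeneous kernel, $H[T_*]=T_*^{-\alpha}h(T_*^{-1-\gamma})$. So we need $h(0)=0$ and $h(\delta)\le-c\delta$.

For a radial $0\le A\in C_c^\infty(\R^2)$, let $K_A(z)=A(z'/z_3)|z_3|^{-3-\alpha}$, where $z=(z',z_3)$. Along the line $x_\delta+(t-1)(p,1)$, the function defining $F_\delta$ equals
\begin{equation}\label{G}
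G(t)=(t-1)\big[qt-\delta m(t)-|p-be_1|^2\big],\qquad q=|p|^2-1,\quad m(t)=\frac{t-|t|^\theta}{t-1}.
\end{equation}
The curvature for $K_A$ is therefore
$$h_A(\delta)=\int A(p)h_p(\delta)\,dp,\qquad h_p(\delta)=PV\int_\R\frac{\sgn G(t)}{|t-1|^{1+\alpha}}\,dt .$$
We first take $A(p)=\beta(q/\varrho)$, where $0\le\beta\in C_c^\infty((0,1))$ and $\varrho$ is small, and prove that
\begin{equation}\label{hA}
h_A(0)>0,\qquad h_A(\delta)\le h_A(0)-c\delta\quad\mbox{for }0\le\delta\le1 .
\end{equation}

\emph{Step 1.} We find $M=M(\alpha)$ such that $h_A(\delta)<h_A(0)$ for $M\varrho\le\delta\le1$.

By \eqref{G}, $h_p(0)=\frac2\alpha q^\alpha|2-2p_1|^{-\alpha}$. In particular $0<h_A(0)\le C\varrho$.

On $[1,\infty)$, $m$ increases from $\gamma$ to $1$. If $\delta\ge Mq$ and $\gamma M>1$, then $G<0$ on $(1,t_*)$, where the first zero $t_*$ is at least $\gamma M$. Given $\eta\in(0,1/4)$, we may take $M\ge4$ so large that $m(t_*)\ge1-\eta$. Then $q(t_*-1)\ge2-\eta\delta-2bp_1$, and hence
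$$h_p(\delta)\le\tfrac2\alpha(t_*-1)^{-\alpha}\le\tfrac2\alpha q^\alpha(2-\eta\delta-2bp_1)^{-\alpha}.$$
Put $\Phi(\lambda)=\int_0^{2\pi}|1-\lambda\cos\varphi|^{-\alpha}d\varphi$. On $[0,1)$ this is a power series in $\lambda^2$ with positive coefficients. Since $b|p|/(1-\eta\delta/2)\le1-\delta/4$, integration over circles reduces the claim to
\begin{equation}\label{Phi}
(1-\eta\delta/2)^{-\alpha}\,\Phi(1-\delta/4)<\Phi(1-\delta/8)\le\Phi(|p|).
\end{equation}
We have $\Phi'/\Phi\ge c$ on $[3/4,1)$, so the first inequality holds for small $\eta$.

For the second, pair $\cos\varphi$ with $-\cos\varphi$. We must compare the values of $|1-z|^{-\alpha}+(1+z)^{-\alpha}$ at $z_0=(1-\delta/8)|\cos\varphi|$ and at $z_1=|p||\cos\varphi|$. This function increases on $[0,1)$, which settles the case $z_1<1$. If $z_1\ge1$, its value at $z_1$ is at least $(\delta/2M)^{-\alpha}$, while its value at $z_0$ is at most $2(\delta/8)^{-\alpha}$. Thus \eqref{Phi} holds for large $M$.
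\medskip

\emph{Step 2.} We treat $\delta=\sigma\varrho$ with $0<\sigma\le M$.

Compare $F_\delta$ with the translated cone $\{|y|<|x_3-1+b|\}$, whose curvature at $x_\delta$ is
$$b^{-\alpha}h_A(0)=h_A(0)+O(\sigma\varrho^2).$$
The lines with $q>0$ miss the lower halves of both sets. At height $t>0$, the upper halves are discs of radii
$$R_F=(t^2-\delta t^\theta)_+^{1/2},\qquad R_C=(t-1+b)_+ .$$
These agree at $t=1$, and $R_F'\ge1$ where $R_F>0$. So $R_F\ge R_C$ for $t>1$ and $R_F\le R_C$ for $t<1$. Therefore
\begin{equation}\label{diff}
h_A(\delta)-b^{-\alpha}h_A(0)=-2PV\int_0^\infty\frac{\sgn(t-1)}{|t-1|^{1+\alpha}}\,\mathcal N(t)\,dt ,
\end{equation}
where $\mathcal N(t)$ is the integral of $A$ over those $p$ for which $|be_1+(t-1)p|$ lies between $R_C$ and $R_F$.

Fix $\Lambda>4$ and let $1/\Lambda\le t\le\Lambda$. Let $\varphi$ be the polar angle of $p$. For $S$ near $1$, the inequality $\big(|be_1+(t-1)p|-b\big)/(t-1)>S$ is equivalent to
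$$4b|p|\sin^2(\varphi/2)<(|p|-S)\big(2b+(t-1)(|p|+S)\big).$$
Substitute $S=1+\varrho v/2$ and $|p|=S+\varrho\xi/2$. As $\varrho\to0$, the integral of $A$ over this set is
$$\varrho^{3/2}\big(\sqrt t\,\Psi(v)+o(1)\big),\qquad \Psi(v)=\int_0^\infty\beta(v+\xi)\sqrt\xi\,d\xi .$$
The error tends to zero in $C^2$ with respect to $(t,v)$ for bounded $v$. The radius $R_C$ corresponds to $v=0$. The radius $R_F$ corresponds to $v=\sigma(\ell(t)+o(1))$ in $C^1$, where $\ell(t)=(1-t^{-\gamma})/(t-1)$. With $D=\Psi(0)-\Psi$, we get
$$\varrho^{-3/2}\mathcal N(t)=\sqrt t\,D(\sigma\ell(t))+\sigma\,o(1)\quad\mbox{in }C^1([1/\Lambda,\Lambda]).$$
Since $\alpha<1$, this suffices to pass to the limit in the principal value.

The range $t>\Lambda$ contributes a nonpositive amount to \eqref{diff}. For $t<1/\Lambda$, the relevant $p$ form a ring of radius at most $4t/3$ and thickness at most $C\delta t^{-\gamma}$. Each circle of the ring meets $\{0<q<\varrho\}$ in length at most $C\sqrt{t\varrho}$. Hence $\mathcal N\le C\sigma\varrho^{3/2}t^{1/2-\gamma}$ there.

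Let $\varrho\to0$ and then $\Lambda\to\infty$. Change $t$ into $1/t$ on $(0,1)$ and use $\ell(1/t)=t^{1+\gamma}\ell(t)$. Uniformly in $\sigma$, we obtain
$$h_A(\delta)-h_A(0)\le-\varrho^{3/2}\big(2I(\sigma)-\sigma\,o(1)\big),$$
where
$$I(\sigma)=\int_1^\infty\frac{\sqrt t}{(t-1)^{1+\alpha}}\Big[D(\sigma\ell)-t^{\alpha-2}D(t^{1+\gamma}\sigma\ell)\Big]dt .$$

For $\beta=\chi_{(0,1)}$, the function $D(v)=\frac23\big(1-(1-v)_+^{3/2}\big)$ is concave on $[0,\infty)$. The bracket is then at least $(1-t^{-\gamma})D(\sigma\ell)$, so $I(\sigma)\ge c\sigma$ on $(0,M]$. Moreover, $I$ is linear in $D$, and
$$|I(\sigma)|\le C\sigma\|D'\|_\infty\le C\sigma\|\beta\|_{L^3}.$$
So the lower bound persists for a smooth $\beta$ close to $\chi_{(0,1)}$ in $L^3$. Fix such a $\beta$, and then a small $\varrho$. This gives \eqref{hA} for $\delta\le M\varrho$. Step 1 and continuity give it on $[M\varrho,1]$.
\medskip

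\emph{Step 3.} We cancel $h_A(0)$.

Let $A_1$ have integral $1$ and be supported in $\{|p|\le\nu\}$, with $\nu$ small. The two sheets of $\partial F_\delta$ are $1$-Lipschitz graphs. So for $|p|\le\nu$, $G$ has exactly one more zero $t_1$, and $h_p(\delta)=-\frac2\alpha|t_1-1|^{-\alpha}$. This zero is smooth in $(p,b)$ and equals $-1$ when $p=0$. Hence
$$h_{A_1}(0)\le-c,\qquad |h_{A_1}(\delta)-h_{A_1}(0)|\le C\nu\delta .$$
For the kernel $|z|^{-3-\alpha}$, Lemma \ref{lin}(i) gives $|h(\delta)-h(0)|\le C\delta$. Set
$$K_0=K_A+c_1K_{A_1}+\nu|z|^{-3-\alpha},$$
with $c_1$ determined by $h(0)=0$. As $\nu\to0$, $c_1$ stays positive and bounded. By \eqref{hA}, $h(\delta)\le-c\delta$ for small $\nu$. This completes the proof of Lemma \ref{cone}.
\medskip

From now on, $J$ and $\jj$ refer to $K_0$. By Lemma \ref{lin}(i), for large $|y|$,
$$H[T_*]=\tfrac12\jj(\gamma)|y|^{-1-\alpha-\gamma}+O(r^{-2-\alpha}).$$
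Hence $\jj(\gamma)<0$, which is the strict stability of the cone. On the other hand, $\jj(0)>0$ by \eqref{DH}. Let $\gamma_0$ be the largest zero of $\jj$ in $(0,\gamma)$, and fix
$$\gamma_0<\gamma_1<\min\{\gamma,\gamma_0+\kappa/2\}.$$
Then $\jj(\gamma_1)<0$.

\begin{lem}[Barriers]\label{bar}
There are $T^\pm\in S^1$, with $T^\pm\ge cr$, $|\nabla T^\pm|\le2$ and $T^\pm-r\in S^{-\gamma_0}$, such that for the kernel $K_0$
\begin{equation}\label{Tpm}
T^--T^+\ge c\,r^{-\gamma_0},\qquad \pm H[T^\pm]\ge c\,r^{-1-\alpha-\gamma_1}.
\end{equation}
\end{lem}

\textbf{Proof.} Put $T^-=T_*+\eta(r^{-\gamma_0}+r^{-\gamma_1})$. Lemma \ref{lin}(i) gives
$$H[T^-]=H[T_*]+\eta\,\jj(\gamma_1)r^{-1-\alpha-\gamma_1}+O(\eta r^{-2-\alpha}).$$
For small $\eta$, the first term absorbs the last one.

Next let $\Theta\ge0$ be smooth, convex and nonincreasing, with $\Theta(t)=1-t$ for $t\le1/2$ and $\Theta(t)=0$ for $t\ge3/2$. Put
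$$\psi=|y|^{-\gamma_0}\,\Theta(|y|^{\gamma_0-\gamma_1}).$$
It vanishes on a disc $B_{3\rho_0}$. By convexity, at each $y\ne0$ it is touched from below by a different function of the form $c'|y|^{-\gamma_0}-c''|y|^{-\gamma_1}$. Here $c''\ge0$, and $c''=1$ for large $|y|$. By \eqref{DH},
$$J\psi>-c''\jj(\gamma_1)|y|^{-1-\alpha-\gamma_1}\ge0.$$
Also $J\psi$ has a positive limit at $0$. Hence $J\psi\ge cr^{-1-\alpha-\gamma_1}$. For $0<\eta_1\ll\eta$ and $y\ne0$, it follows that
\begin{equation}\label{sup}
H[\,|y|+\eta_1\psi]=\eta_1J\psi+O(\eta_1^2r^{-2-\alpha})\ge c\eta_1r^{-1-\alpha-\gamma_1}.
\end{equation}

It remains to remove the vertex. Add $\eta_2\zeta$, where $\zeta$ is a cutoff equal to $1$ on $B_{2\rho_0}$ and supported in $B_{3\rho_0}$. For $|y|\ge\rho_0$, $H$ changes by $O(\eta_2r^{-2-\alpha})$. For $|y|\le\rho_0$, the first term of \eqref{H} changes by $O(\eta_2)$ and the subtracted integral decreases. So the lower bound in \eqref{sup} persists if $\eta_2\ll\eta_1$.

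Finally replace $|y|$ by $\eta_3Q(y/\eta_3)$, where $Q\ge|y|$ is smooth, radial, convex, and equal to $|y|$ outside $B_1$. This increases $H$ on $\{|y|\ge\eta_3\}$. On $\{|y|\le\eta_3\}$, convexity and scaling in \eqref{H} give $H\ge c\eta_3^{-\alpha}-C\eta_2^{-\alpha}$. For $\eta_3\ll\eta_2$, the resulting function $T^+$ has the required properties. This proves Lemma \ref{bar}.

\section{Sub- and supersolutions and applications}

Write $E^\pm=E_{T^\pm}$, so that $E^-\subset E^+$, and let $\sigma_E=\chi_E-\chi_{E^c}$. Fix numbers
$$0<h_-<\min T^+,\qquad h_+>T^-(0).$$
In this section $K=K_0+P$, where $P\ge0$ is smooth, symmetric, and supported in
$$\{|z'|\le|z_3|/10,\ h_-\le|z_3|\le3h_+\}.$$
For $T\ge cr$ with $|\nabla T|\le3$, $P$ contributes only to the last term of \eqref{H}. Its contribution lies in $[-\int P,0]$ and vanishes outside a fixed disc. So there is $\tau_0>0$ such that \eqref{Tpm} holds for $K$ whenever $\int P\le2\tau_0$. We assume this. Constants may depend on $P$, but not on the small parameter $\eps$.

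\subsection{The construction of sub- and supersolutions}

\begin{lem}\label{main}
For small $\eps$ there are smooth bounded symmetric functions $u^-\le u^+$ on $\R^3$ such that
$$\pm\big(\eps^\alpha L_Ku^\pm-f(u^\pm)\big)>0 .$$
As $\eps\to0$, $u^\pm\to\sigma_{E^\pm}$ in $W^{\alpha,1}_{loc}$ and locally uniformly off $\partial E^\pm$, and $\eps^{-\alpha}W(u^\pm)\to0$ in $L^1_{loc}$. Also $u^+\le-1/2$ on $\{|x_3|\le T^+/2\}$.

If $P$ depends smoothly on a parameter in a compact interval, these statements are uniform in the parameter, and $u^\pm$ depend continuously on it in $C^1_{loc}$.
\end{lem}

The obvious ansatz has an error that decays much more slowly than the margin in \eqref{Tpm}. We correct first the profile and then the interface, each finitely many times. This is the formal part of the reduction used for $-\Delta$ in \cite{DKW,PW}.

Let $T=T_0+\lambda\phi$, $0\le\lambda\le1$, range over a bounded subset of $S^1$, with $T\ge cr$ and $|\nabla T|\le3$. Here $\phi$ is bounded in $S^{1-\mu}$, $0<\mu<2$. The parameter $\lambda$ serves only to record the dependence on $T$. We use the coordinates $(y,d)$, where $d=x_3-T(y)$.

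Write $V(\lambda,y,d)\in\OO_b$ if, for every finite product $Z$ of the vector fields $r\partial_{y_i}$, $d\partial_d$, $\eps\partial_d$,
$$|ZV|\le C_Z\,\eps^br^{-\min\{b,N\}},\qquad |Z\partial_\lambda V|\le C_Z\,\eps^br^{-\min\{b+\mu,N\}} .$$
Thus $\OO_b\,\OO_{b'}\subset\OO_{b+b'}$. For a symmetric function on $\R^3$, we impose these bounds on $\{x_3\ge0\}$. They then hold on $\{x_3\ge-3T/4\}$.

A star denotes reflection in $x_3$. Choose a smooth function $\chi$ of $x_3/T$ with $\chi+\chi^*=1$ and $\chi=1$ for $x_3\ge T/2$. Choose another, $\tilde\chi$, equal to $1$ on the support of $\chi$ and to $0$ for $x_3\le-3T/4$.

With $z=(z',t)$, the kernel of $L_K$ in the new coordinates and its frozen version are
$$k=K\big(z',t+T(y+z')-T(y)\big),\qquad k_0=K\big(z',t+\nabla T(y)\cdot z'\big).$$
Let $\mathcal LV=\int\big(V(y,d)-V(y,d+t)\big)k_0\,dz$. This operator acts only in $d$.

\begin{lem}\label{freeze}
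If $V\in\OO_b$, $b\ge0$, then $\eps^\alpha\big(L_K(\chi V)-\chi\mathcal LV\big)\in\OO_{b+\alpha}$.
\end{lem}

\textbf{Proof.} With $U=\chi V$, the difference $L_KU-\chi\mathcal LV$ equals
\begin{align*}
&\int\big(U(y,d)-U(y,d+t)\big)(k-k_0)\,dz+\int\big(U(y,d+t)-U(y+z',d+t)\big)k\,dz\\
&\qquad+\int\big(\chi(y,d)-\chi(y,d+t)\big)V(y,d+t)\,k_0\,dz .
\end{align*}
We have $k,k_0\le C|z|^{-3-\alpha}$ and $|k-k_0|\le C\min\{1,|z|/r\}|z|^{-3-\alpha}$. The difference of $\chi$ supplies the same factor $\min\{1,|z|/r\}$, and so does the difference in the second integral when $|z'|\le r/2$. Now
$$\int\frac{\min\{1,|z|/r\}}{|z|^{3+\alpha}}\,dz\le Cr^{-\alpha},\qquad \int_{|z'|\ge r/4}\frac{(1+|y+z'|)^{-b'}}{|z|^{3+\alpha}}\,dz\le Cr^{-b'-\alpha}\quad(0\le b'\le N),$$
the latter because $N<2$. This gives the bound without derivatives.

The field $\eps\partial_d$ passes through the integrals. To apply $d\partial_d$, dilate $d$ and $t$ together. It then falls on $V$ or $\chi$, or replaces a kernel $k$ by $\partial_t(tk)$, which has the same bounds. To apply $r\partial_y$, use a partition of unity. Differentiate at fixed $z$ for $|z'|\le r/2$, and at fixed $y+z'$ in the terms containing $k$ for $|z'|\ge r/4$. Again the bounds are unchanged.

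Finally, $\partial_\lambda k=(\phi(y+z')-\phi(y))\partial_3K$. For $|z'|\le r/2$ all kernel bounds gain the factor $r^{-\mu}$. For $|z'|\ge r/4$ we use $|\partial_\lambda k|\le C\big(r^{-\mu}+(1+|y+z'|)^{-\mu}\big)|z|^{-3-\alpha}$ and the second estimate above. This proves Lemma \ref{freeze}.

\begin{lem}\label{oneD}
For small $\eps$ there is $g\in\OO_0$, odd in $d$, with $\eps^\alpha\mathcal Lg=f(g)$ and $\eps\partial_dg\ge c$ on $\{|g|\le0.95\}$. For $d\neq0$, the function $g-\sgn d$ satisfies the bounds of $\OO_0$ with the extra factor $(1+|d|/\eps)^{-\alpha}$. For each $R\in\OO_b$, the equation
\begin{equation}\label{proj}
\big(\eps^\alpha\mathcal L-f'(g)\big)v=c(y)-R,\qquad c(y)=\frac12\int R\,\partial_dg\;dd,
\end{equation}
has a solution $v\in\OO_b$, determined by $v(y,0)=0$.
\end{lem}

\textbf{Proof.} In the variable $t=d/\eps$, and with $p=\nabla T(y)$,
$$\eps^\alpha\mathcal L=\Lambda:=c_p(-\partial_t^2)^{\alpha/2}+B_{p,\eps}.$$
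Here $c_p>0$ is smooth in $p$. The operator $B_{p,\eps}$ comes from $P$. On $C_b(\R)$ it has norm $O(\eps^\alpha)$, and so do its derivatives with respect to $p$ and to dilations of $t$.

For $B=0$ there is a smooth odd solution $g_0$ with $g_0'>0$ and limits $\pm1$ \cite{CS}. Consider the map
$$(v,c)\mapsto\big(v-(\Lambda+2)^{-1}[3(1-g_0^2)v+c],\ v(0)\big)$$
on $C_b(\R)\times\R$. It is Fredholm of index zero, since $1-g_0^2$ vanishes at infinity. An element of its kernel satisfies $(\Lambda-f'(g_0))v=c$, and testing with $g_0'$ gives $c=0$. By the maximum principle on $\{f'(g_0)<-1\}$, an inequality $Mg_0'\ge v$ holds on $\R$ as soon as it holds on the complementary compact interval. For the least such $M$, the nonnegative solution $Mg_0'-v$ has a zero, so it vanishes identically. As $v(0)=0$, we get $v=0$. So the map is invertible.

The implicit function theorem now gives $g=g_0+O(\eps^\alpha)$ with $\Lambda g=f(g)+c$ and $g(0)=0$. By uniqueness $g$ is odd and $c=0$. The linearized map at $g$ is also invertible, which solves \eqref{proj} for some $c(y)$.

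The resolvent $(\Lambda+2)^{-1}$ depends smoothly, in operator norm and uniformly in $\eps$, on $p$ and on dilations. This bounds the derivatives of $g$ and $v$ along $r\partial_y$, $\partial_\lambda$ and $t\partial_t$. Elliptic regularity bounds those along $\partial_t$, and shows that $g$ is $C^1$-close to $g_0$. These bounds imply $f(g)=\Lambda g=O((1+|t|)^{-\alpha})$, together with its derivatives, which gives the decay of $g-\sgn t$. The formula for $c(y)$ follows by testing with $g'$. This proves Lemma \ref{oneD}.

\begin{lem}\label{prof}
To each $T$ one can associate a symmetric function $u[T]$ and a radial function $e[T](y)$ such that $u[T]-\chi g-\chi^*g^*\in\OO_\alpha$, $\eps^\alpha e[T]\in\OO_{\alpha+\kappa}$, and
\begin{equation}\label{res}
\eps^\alpha L_Ku[T]-f(u[T])=\eps^\alpha\big(H[T]+e[T]\big)(y)+O(\eps^{2\alpha}r^{-N})\quad\mbox{in }\R^3 .
\end{equation}
\end{lem}

\textbf{Proof.} Put $u_0=\chi g+\chi^*g^*$. Where the supports of $\chi$ and $\chi^*$ overlap, $g+1$ and $g^*+1$ belong to $\OO_\alpha$. By Lemma \ref{freeze}, $R_0=\eps^\alpha L_Ku_0-f(u_0)\in\OO_\alpha$.

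Suppose that $u_j-u_0\in\OO_\alpha$ and
$$R_j=\eps^\alpha L_Ku_j-f(u_j)-(c_1+\dots+c_j)(y)\in\OO_{(j+1)\alpha}.$$
Solve \eqref{proj} with $R=\tilde\chi R_j$ to obtain $v,c_{j+1}\in\OO_{(j+1)\alpha}$, and put $u_{j+1}=u_j+\chi v+\chi^*v^*$. Since $u_j-g\in\OO_\alpha$ on the support of $\chi$, Lemma \ref{freeze} gives $R_{j+1}\in\OO_{(j+2)\alpha}$. We stop when $(j+1)\alpha\ge2$ and call the result $u[T]$. As $c_j\in\OO_{2\alpha}$ for $j\ge2$, it remains to show that
\begin{equation}\label{c1}
c_1-\eps^\alpha H[T]\in\OO_{\alpha+\kappa}.
\end{equation}

By the decay of $\partial_dg$, the range $|d|\ge T/8$ contributes $\OO_{2\alpha}$ to $c_1$. For $|d|\le T/4$ we have $f(u_0)=\eps^\alpha\mathcal Lg$. Also $\int(k-k_0)\,dt=0$ for each $z'\ne0$. Hence
$$\eps^{-\alpha}R_0=-\int g(y,d+t)(k-k_0)\,dz+\int\big(g(y,d+t)-u_0(y+z',d+t)\big)k\,dz .$$
If we replace $g$ by $\sgn$, $u_0$ by $\sigma_{E_T}$ and $d$ by $0$, the right side becomes $H[T]$, because $k_0$ is even. We estimate the cost of this replacement.

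In the first integral, use
$$|g(y,d+t)-\sgn t|\le C\frac{\eps^\kappa}{|d+t|^\kappa}+C\frac{|d|^\kappa}{|t|^\kappa},\qquad \int|k-k_0|\,dz'\le C\frac{\min\{1,|t|/r\}}{|t|^{1+\alpha}} .$$
In the second integral, for $|z|\le cr$, the difference is at most $C(|z'|/r)\eps^\kappa|d+t|^{-\kappa}$, and it vanishes after the replacement. For $|z|\ge cr$ the kernel is smooth at scale $|z|$. There $|g-\sgn|$ and $|u_0-\sigma_{E_T}|$ are at most $C(\eps/\mathrm{dist})^\kappa$, where $\mathrm{dist}$ is the vertical distance to $\partial E_T$.

Since $\alpha+\kappa<1$, the total cost is at most $C(\eps^\kappa+|d|^\kappa)r^{-\alpha-\kappa}$. Since $\kappa<\alpha$, its integral against $|\partial_dg|$ is at most $C\eps^\kappa r^{-\alpha-\kappa}$. Derivatives in $y$ and $\lambda$ are taken as in Lemma \ref{freeze}, with the reflected coordinates near the lower sheet. They preserve the bounds just used, and $\partial_\lambda$ gains the required weight. This proves \eqref{c1} and Lemma \ref{prof}.
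\medskip

\textbf{Proof of Lemma \ref{main}.}

\emph{Step 1.} We correct the interface. Put
$$\mathcal R(\phi)=H[T^++\phi]+e[T^++\phi]-H[T^+].$$
Below, $\eps^\kappa S^b$ denotes functions whose $S^b$ bounds are $O(\eps^\kappa)$. We have $\mathcal R(0)\in\eps^\kappa S^{-\alpha-\kappa}$.

Suppose that $\phi\in\eps^\kappa S^{1-\kappa/2}$ and $\mathcal R(\phi)\in\eps^\kappa S^{-\alpha-\mu}$, where $\kappa\le\mu<1+\gamma$. By Lemma \ref{lin}(ii), there is $\phi'\in\eps^\kappa S^{1-\mu+\kappa/4}$ with $J\phi'+\mathcal R(\phi)\in\eps^\kappa S^{-3-\alpha}$ on $\{|y|\ge1\}$. By Lemma \ref{lin}(i), replacing $DH$ by $J$ costs $\eps^\kappa S^{-\alpha-\mu-\kappa/4}$. The change in $e$ is controlled by the $\partial_\lambda$ bound in Lemma \ref{prof}. On bounded sets, which include the support of the contribution of $P$, all changes are $O(\eps^\kappa)$. Therefore
$$\mathcal R(\phi+\phi')\in\eps^\kappa S^{-\min\{\alpha+\mu+\kappa/4,\,N\}}.$$
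After finitely many steps we have $\phi\in\eps^\kappa S^{1-\kappa/2}$ with $\mathcal R(\phi)=O(\eps^\kappa r^{-N})$.

The same $\phi$ works for $T^-$. Indeed, let $\psi=T^--T^+\in S^{-\gamma_0}$. Then
\begin{align*}
(H+e)[T^-+\phi]-H[T^-]={}&\mathcal R(\phi)+e[T^-+\phi]-e[T^++\phi]\\
&+\int_0^1\big(DH[T^++\lambda\psi+\phi]-DH[T^++\lambda\psi]\big)\psi\,d\lambda .
\end{align*}
By Lemmas \ref{lin} and \ref{prof} with $\mu=1+\gamma_0$, and by the choice of $\gamma_1$, this is $O(\eps^\kappa r^{-1-\alpha-\gamma_1})$. So \eqref{Tpm} and \eqref{res} show that $u^\pm=u[T^\pm+\phi]$ satisfy the required strict inequalities.
\medskip

\emph{Step 2.} We show that $u^-\le u^+$.

Let $u_\lambda=u[T^++\phi+\lambda\psi]$. At a point where $|u_\lambda|\le0.9$, its derivative in $\lambda$ at fixed $x$ is
$$-\psi\,\partial_du_\lambda+O(r^{-1-\gamma_0})\le-(c/\eps-C)r^{-\gamma_0}<0 .$$
So $u_\lambda(x)$ cannot cross any level in $[-0.9,0.9]$ upwards. Hence, wherever $w=u^--u^+$ is positive, $u^\pm$ are both at least $0.9$ or both at most $-0.9$. There $f'\le-1$, and so
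$$\eps^\alpha L_Kw+w\le0\quad\mbox{on }\{w>0\}.$$
If $\sup w>0$, add a small bump to $w$ at an approximate maximum point, as in \cite{WC}. At the resulting maximum, $L_Kw\ge-o(1)$ and $w\ge\sup w-o(1)$. This is a contradiction.
\medskip

\emph{Step 3.} We check the limits.

On bounded subsets of $\{x_3\ge0\}$ we have $\phi=O(\eps^\kappa)$ and
$$|u^\pm-\sgn d|\le C(1+|d|/\eps)^{-\alpha},\qquad |\nabla u^\pm|\le C(\eps+|d|)^{-1}.$$
So $u^\pm-\sigma_{E^\pm}$ is $O(\eps^\kappa)$ in $L^1_{loc}$ and $O(|\log\eps|)$ in $BV_{loc}$. By interpolation it tends to zero in $W^{\alpha,1}_{loc}$. The local integrals of $W(u^\pm)$ are $O(\eps^{\min\{2\alpha,1\}}|\log\eps|)=o(\eps^\alpha)$. The remaining assertions follow directly from the construction, which consists of finitely many operations depending continuously on $P$. This completes the proof of Lemma \ref{main}.

\subsection{Minimizing between the barriers}

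As in \cite{LWW}, we minimize between $u^-$ and $u^+$. For a bounded Lipschitz domain $D$, let
$$\EE(v;D)=\frac14\iint_{(D^c\times D^c)^c}|v(x)-v(\tilde x)|^2K(x-\tilde x)\,dx\,d\tilde x+\eps^{-\alpha}\int_DW(v).$$
A \emph{constrained minimizer} in $D$ minimizes $\EE(\cdot\,;D)$ among the functions between $u^-$ and $u^+$ with the same values outside $D$. It is \emph{entire} if this holds for every $D$. We use the following standard facts, also in $\R^4$.

(a) Since $\alpha<1$, the set $D\times D^c$ has finite $K$-measure. So constrained minimizers exist for all exterior data between the barriers. Comparison with $u^+$ bounds them in $H^{\alpha/2}$, and they are therefore compact in $L^1_{loc}$.

(b) Their limits are constrained minimizers, also when the kernel and the barriers vary as in the last sentence of Lemma \ref{main}. To see this, truncate a competitor by the barriers and paste it into the domain. Then use Fatou's lemma on $D\times D$ and dominated convergence on $D\times D^c$.

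(c) They solve $\eps^\alpha L_Kv=f(v)$ weakly in $D$. Indeed, replace $f(v)$ by $f(u^+)$ for $v>u^+$ and by $f(u^-)$ for $v<u^-$. By the weak maximum principle, free minimizers of the modified energy lie between the barriers. So every constrained minimizer is one of them.

(d) Bounded entire weak solutions are smooth, by the usual bootstrap (see \cite[Appendix C]{CCS}). By the maximum principle, the nonconstant ones satisfy $|v|<1$.
\medskip

We also need to add variables. Let $0\le\varpi\in C_c^\infty(\R)$ be even with integral $1$. For a kernel $K_0+P$ on $\R^n$, with $K_0$ homogeneous, put
\begin{equation}\label{lift}
\tilde K(z,t)=\frac{c'}{|(z,t)|^{n+1+\alpha}}+\Big(K_0(z)-\frac{c''}{|z|^{n+\alpha}}\Big)\frac{\varpi(t/|z|)}{|z|}+P(z)\varpi(t).
\end{equation}
Here $c'>0$ is small and $c''$ is chosen so that $\int\tilde K\,dt=K_0+P$. Then $\tilde K$ has the same form in $\R^{n+1}$ and satisfies (K). Moreover $L_{\tilde K}=L_K$ on functions independent of the last variable.
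\medskip

\textbf{Proof of Theorem \ref{T1}.}

Take $P=0$ and $\eps$ small. Constrained minimizers in $B_R$ with exterior data $u^+$ converge, along a sequence $R\to\infty$, to an entire constrained minimizer $v$. It is a smooth solution. It cannot touch a strict sub- or supersolution, so $u^-<v<u^+$. Thus all small compactly supported variations are allowed, and $v$ is stable.

We have $v\le-1/2$ on $\{|x_3|\le T^+/2\}$, and $v(0,h_+)>0$. If $v$ were one-dimensional, the bound on the plane $x_3=0$ would force it to depend on $x_3$ only. But $v$ changes sign on the plane $x_3=h_+$. Hence $v(\eps x)$ proves the theorem for $n=3$.

For $n>3$, apply \eqref{lift} repeatedly. Stability is preserved: replacing a test function $\xi(x,t)$ by $(\int\xi^2dt)^{1/2}$ does not increase the quadratic form. This completes the proof of Theorem \ref{T1}.

\section{Monotone solutions in $\R^4$}

In this section, we prove Theorem \ref{T2}.
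\medskip

\emph{Outline of the proof.} Let $\varpi_\delta$ be a radial mollifier of small radius $\delta$ on $\R^3$. For $0<\tau\le\tau_0$ and $h\in[h_-,h_+]$, we take
\begin{equation}\label{Ph}
P_h(z)=\tau\varpi_\delta(z-2he_3)+\tau\varpi_\delta(z+2he_3).
\end{equation}
When $\eps\ll\delta\to0$, the energy in a ball $B$ converges to twice
$$\PP_h(F)=\Per(F)+\tau\int|\chi_F(x+2he_3)-\chi_F(x)|\,dx,\qquad \Per(F)=\int_F\int_{F^c}K_0(x-\tilde x)\,d\tilde x\,dx .$$
In both terms, only pairs with at least one point in $B$ are counted. The second term attracts the two sheets as soon as their distance falls below $2h$. We show that this excludes a small penetration into $\{|x_3|<h\}$ for minimizers in $\R^3$. Then we produce exactly such a penetration in $\R^4$.
\medskip

Call $E$ a \emph{constrained $\PP_h$-minimizer} if $E^-\subset E\subset E^+$ and, in every ball, $E$ minimizes $\PP_h$ among such sets with the same exterior part.

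\begin{lem}[A gap lemma]\label{gap}
There are $\tau\in(0,\tau_0]$ and $\omega>0$ such that, for every $h\in[h_-,h_+]$, no constrained $\PP_h$-minimizer $E$ that is even in $x_3$ satisfies
\begin{equation}\label{pen}
0<|E\cap\{|x_3|<h\}|\le\omega .
\end{equation}
\end{lem}

\textbf{Proof.} Fix $Y$ with $T^+>h_+$ for $|y|\ge Y$. Fix an integer $j_0$ with $(2j_0+1)h_->T^-+1$ for $|y|\le Y+1$. Let $\Omega$ be a ball centered at $0$ that contains $\{|y|\le Y+1,\ |x_3|\le(2j_0+1)h_++1\}$. The constants below do not depend on $E$ or $h$.

We use the calibration identity of Cabr\'e \cite{Ca}. Let $w$ have level sets of measure zero. Let $S=F\cap\{w<t\}$ be bounded, and let $w$ be smooth with nonzero gradient near $\overline S$. Then
\begin{equation}\label{cal}
\Per(F)-\Per(F\setminus S)=\int_SH_w(x)\,dx+2\int_S\int_{F^c\cap\{w>w(x)\}}K_0(x-\tilde x)\,d\tilde x\,dx .
\end{equation}
Here $H_w(x)=PV\int\sgn(w(x)-w(\tilde x))K_0(x-\tilde x)\,d\tilde x$ is the curvature of $\{w>w(x)\}$ at $x$. To check \eqref{cal}, truncate the kernel near $0$. The left side is $\int_S\int(\chi_{F^c}-\chi_{F\setminus S})K_0$, and the contribution of $S\times S$ to $\int_SH_w$ vanishes by antisymmetry.
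\medskip

\emph{Step 1.} We relax the constraint.

By \eqref{Tpm}, there are $\eta,c_0>0$ such that, for $K_0$ and $0\le t\le\eta$, we have $H[T^+-t]\ge c_0$ and $H[T^-+t]\le-c_0$ over $\Omega$. Fix $\tau=\min\{\tau_0,c_0/2\}$. Suppose that
\begin{equation}\label{adm}
F\triangle E\subset\Omega,\qquad E_{T^-+\eta}\subset F\subset E_{T^+-\eta}.
\end{equation}
By \eqref{cal} with $w=|x_3|-T^+$, removing $S=F\setminus E^+$ lowers $\Per$ by at least $c_0|S|$. It changes the other term of $\PP_h$ by at most $2\tau|S|$. The same argument for the complement allows us to add $E^-\setminus F$. Hence $\PP_h(E)\le\PP_h(F)$ for all $F$ as in \eqref{adm}.

In particular, we may fill any small ball in $\Omega$ that meets $E$. So there is $\rho_0<\min\{h_-,1\}/4$ such that the perimeter of $E$ in every ball $B_{2\rho}\subset\Omega$, $\rho\le\rho_0$, is at most $C\rho^{3-\alpha}$.
\medskip

\emph{Step 2.} Assume \eqref{pen}. We show that $E$ is very flat, at some scale, near its lowest point.

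Let $x_*=(y_0,h')$ be a lowest point of the measure-theoretic support of $E\cap\{x_3>0\}$. Then $h_-<h'<h$ and $|y_0|\le Y$. Apply \eqref{cal} to $E$, with
$$w=|x_3|-h'+\min\{|y-y_0|^2,1\}$$
and small $t>0$. The set $S$ has positive measure and shrinks to $x_*$ and its mirror image as $t\to0$. The set $E\setminus S$ satisfies \eqref{adm}, and $|H_w|\le C$ on $S$. Divide by $|S|$ and use Fatou's lemma. As in \cite{CRS}, the curvature at the contact point is finite:
$$\int_{\{x_3>h'\}\setminus E}|x-x_*|^{-3-\alpha}\,dx\le C .$$
It follows that the sum over dyadic $\rho$ of $\rho^{-3-\alpha}|(B_{2\rho}(x_*)\cap\{x_3>h'\})\setminus E|$ is at most $C$. So for each $\vartheta\in(0,1/4)$ there is $\rho_1(\vartheta)>0$ such that
\begin{equation}\label{flat}
|(B_{2\rho}(x_*)\cap\{x_3>h'\})\setminus E|\le\vartheta^2\rho^{3+\alpha}\quad\mbox{for some }\rho\in[\rho_1,\rho_0].
\end{equation}
If $\omega<\rho_1^3$, then \eqref{pen} and \eqref{flat} also give $h-h'\le\rho$.
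\medskip

\emph{Step 3.} We move the two sheets apart and together.

For $j\in\mathbb Z$, put $x^j=(y_0,(2j+1)h)$ and $B^j=B_{2\rho}(x^j)$. Let $\zeta$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Let $\xi$ be odd in $x_3$, with
$$\xi(x)=\sum_{j=0}^{j_0}\zeta\Big(\frac{x-x^j}\rho\Big)\quad\mbox{for }x_3>0 .$$
Put $b=\vartheta\rho^{1+\alpha}$. For small $\vartheta$, the maps $\Phi_\pm(x)=x\pm b\,\xi(x)e_3$ are diffeomorphisms that preserve each $B^j$. The sets $F_\pm=\Phi_\pm(E)$ are even and satisfy \eqref{adm}.

We change variables and expand to second order in $b$, following Savin and Valdinoci \cite{SV}. The first order terms cancel, and Step 1 gives
\begin{equation}\label{second}
\Per(F_+)+\Per(F_-)-2\Per(E)\le C(b/\rho)^2\rho^{3-\alpha}=C\vartheta\,b\rho^2 .
\end{equation}

In the second term of $\PP_h$, only the pairs of consecutive balls $B^j,B^{j+1}$ can change. For $0\le j<j_0$, the maps $\Phi_\pm$ commute with the translation from $B^j$ to $B^{j+1}$. Their Jacobians are $1\pm b\,\partial_3\xi$, so the second difference of this contribution is zero. The balls $B^{j_0}$ and $B^{j_0+1}$ lie in all three sets and contribute nothing. The mirror pairs are treated in the same way.

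There remains the pair $B^{-1},B^0$. Let $F^\flat$ be the reflection of $F$ in the plane $x_3=h$. For an even set $F$, this pair contributes
$$\tau|(F\triangle F^\flat)\cap B^0|=2\tau|F\cap B^0|-2\tau|F\cap F^\flat\cap B^0| .$$
The first term has second difference zero. By \eqref{pen}, $|E\cap E^\flat\cap B^0|\le\omega$.

Consider the cylinder $Z=\{|y-y_0|<\rho/2,\ h<x_3<h+2b\}$. It lies in $B_\rho(x^0)\subset B_{2\rho}(x_*)$. The map $\Phi_-$ translates it onto a cylinder symmetric about $x_3=h$. By \eqref{flat},
$$|F_-\cap F_-^\flat\cap B^0|\ge|Z|-2|Z\setminus E|\ge(\pi/2-2\vartheta)\,b\rho^2\ge b\rho^2 .$$
Together with \eqref{second}, this yields
$$0\le\PP_h(F_+)+\PP_h(F_-)-2\PP_h(E)\le(C\vartheta-2\tau)\,\vartheta\rho^{3+\alpha}+4\tau\omega .$$
Choose $\vartheta$ with $C\vartheta\le\tau$, and then $\omega<\vartheta\rho_1^{3+\alpha}/4$. The right side is negative, a contradiction. This completes the proof of Lemma \ref{gap}.
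\medskip

\textbf{Proof of Theorem \ref{T2}.}

Fix $\tau,\omega,\Omega$ as in Lemma \ref{gap}, and decrease $\omega$ so that $\omega<|E^-\cap\{|x_3|<h_+\}|$. Let $K_h=K_0+P_h$, with $P_h$ given by \eqref{Ph}, and let $u_h^\pm$ be the barriers of Lemma \ref{main}. For a function $v$ on $\R^3$, put
$$M(h,v)=\frac12\int_{\Omega\cap\{|x_3|<h\}}(1+v)\,dx .$$
For each $\delta$ and all sufficiently small $\eps$,
\begin{equation}\label{ends}
M(h_-,u^+_{h_-})<\omega<M(h_+,u^-_{h_+}).
\end{equation}

\emph{Step 1.} We choose $\delta$ and $\eps$, with \eqref{ends}, so that
\begin{equation}\label{no3}
\begin{array}{c}
\mbox{for every $h\in[h_-,h_+]$, no entire constrained minimizer $v$ on $\R^3$}\\
\mbox{that is even in $x_3$ satisfies $M(h,v)=\omega$.}
\end{array}
\end{equation}

Suppose that this is impossible. Take $\delta_j\to0$. Choose $\eps_j\to0$ so fast that \eqref{ends} and the convergences in Lemma \ref{main} hold along the sequence, uniformly in $h$. Let $h_j\to h$ and $v_j$ violate \eqref{no3}, and write $u_j^\pm$ for the barriers.

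Comparison with $u_j^+$ bounds the energy of $v_j$ in each ball, since $\int P_{h_j}=2\tau$. So a subsequence converges in $L^1_{loc}$ to some $\sigma_E$. The set $E$ is even, $E^-\subset E\subset E^+$, and $|E\cap\{|x_3|<h\}|=\omega$.

Let $F$ be a constrained competitor for $E$ in a ball $B$, with finite energy. Define
$$w_j=u_j^+\chi_F+u_j^-\chi_{F^c}\ \mbox{ in }B,\qquad w_j=v_j\ \mbox{ in }B^c .$$
This is an admissible competitor for $v_j$. In $B$,
$$w_j-\sigma_F=(u_j^+-\sigma_{E^+})\chi_F+(u_j^--\sigma_{E^-})\chi_{F^c}.$$
Since $\chi_F\in W^{\alpha,1}(B)$, this tends to zero in $W^{\alpha,1}(B)$ by Lemma \ref{main} and dominated convergence. Being bounded, it also tends to zero in $H^{\alpha/2}(B)$. The potential energy of $w_j$ tends to zero. The terms over $B\times B^c$ and the terms containing $P_{h_j}$ converge by bounded $L^1_{loc}$ convergence. Therefore
$$2\PP_h(E)\le\liminf\EE(v_j;B)\le\lim\EE(w_j;B)=2\PP_h(F).$$
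This contradicts Lemma \ref{gap}. From now on, $\delta$ and $\eps$ are fixed so that \eqref{ends} and \eqref{no3} hold.
\medskip

\emph{Step 2.} We slide in a cylinder, as in \cite{JM}.

Let $\tilde K_h$ be the kernel on $\R^4$ given by \eqref{lift}. Regarded as functions on $\R^4$, $u_h^\pm$ are still a super- and a subsolution. In $D=B_R\times(-R,R)$, consider constrained minimizers whose exterior data are $u_h^+$ for $x_4>0$ and $u_h^-$ for $x_4\le0$.

Let $U_1,U_2$ be two of them. For $t>0$, put $U_1^t=U_1(\cdot+te_4)$, a constrained minimizer in $D^t=D-te_4$. The exterior data and the constraint give
$$w^t:=U_1^t-U_2\ge0\quad\mbox{outside }D\cap D^t .$$
Moreover $w^t>0$ on a set of positive measure in $B_R^c\times(-t,0)$. So $\max\{U_1^t,U_2\}$ and $\min\{U_1^t,U_2\}$ are competitors for $U_1^t$ and $U_2$, respectively. Passing to them lowers the sum of the energies by
$$\iint(w^t)_+(X)\,(w^t)_-(\tilde X)\,\tilde K_h(X-\tilde X)\,dX\,d\tilde X .$$
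By minimality this integral vanishes. Hence $w^t\ge0$ almost everywhere.

Letting $t\to0$ and exchanging $U_1$ and $U_2$, we see that the minimizer $U_{h,R}$ is unique. It is therefore even in $x_3$, and it is nondecreasing in $x_4$. By uniqueness and (a), (b), it depends continuously on $h$ in $L^1_{loc}$. By \eqref{ends}, there is $h_R\in(h_-,h_+)$ with
$$\int_0^1M\big(h_R,U_{h_R,R}(\cdot,x_4)\big)\,dx_4=\omega .$$

\emph{Step 3.} We let $R\to\infty$.

Along a subsequence, $h_R\to h$ and $U_{h_R,R}$ converges to an entire constrained minimizer $U$ on $\R^4$. It is smooth and even in $x_3$, and
$$\eps^\alpha L_{\tilde K_h}U=f(U),\qquad \partial_4U\ge0,\qquad \int_0^1M\big(h,U(\cdot,x_4)\big)\,dx_4=\omega .$$
If $\partial_4U$ vanishes at one point, the differentiated equation gives $L_{\tilde K_h}\partial_4U=0$ there. Since the kernel is positive, $\partial_4U\equiv0$. Then $U=v(x_1,x_2,x_3)$, with $M(h,v)=\omega$.

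In that case, let $w$ be a competitor for $v$ in a ball $B\subset\R^3$. Replace $U$ by $w$ on $B\times(-l,l)$. The pairs of points separated by one of the planes $x_4=\pm l$ contribute at most $C\int\min\{|z_4|,l\}\tilde K_h\le Cl^{1-\alpha}$. So
$$0\le2l\big(\EE(w;B)-\EE(v;B)\big)+Cl^{1-\alpha}.$$
Letting $l\to\infty$, we find that $v$ is an entire constrained minimizer on $\R^3$. This contradicts \eqref{no3}. Therefore
$$\partial_4U>0\quad\mbox{in }\R^4 .$$

A one-dimensional function with this property is monotone along every line. But on the $x_3$-axis, the barriers force $U$ to be negative at $0$ and positive at $x_3=\pm h_+$. So $U$ is not one-dimensional.

Finally, $u(X)=U(\eps X)$ solves \eqref{AC} with the kernel $\eps^{4+\alpha}\tilde K_h(\eps z)$, which has the stated form. For $n>4$, apply \eqref{lift} repeatedly and relabel the coordinates. This completes the proof of Theorem \ref{T2}.

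\end{document}
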